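\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Bilinear Fractal Interpolants, Monotonicity, and Box Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Barnsley and Massopust for the box
dimension of the graph of a bilinear fractal interpolant with equally spaced
knots. Each map of the underlying iterated function system sends a highest
point of an arc of the graph to a nearly highest point of the image arc, and
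likewise for lowest points. Adding the heights of these image points yields the
upper and the lower bound at once. The same argument applies to some systems
that are nonlinear in the vertical variable.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Fractal interpolation, introduced in \cite{B}, joins prescribed data points by
a curve that is the attractor of an iterated function system (IFS). The
roughness of the curve is controlled by vertical scaling factors and is measured
by its box dimension. For affine maps this dimension was computed in
\cite{HM,BEHM}. Barnsley and Massopust \cite{BM} let the scaling factor vary
linearly between consecutive knots, so that the maps become bilinear, and found
the dimension when the knots are equally spaced and the first and last scaling
factors agree.

Their proof follows columns of boxes under the maps of the IFS. An analysis of
the image trapezoids gives an upper and a lower recursion for the number of
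boxes. The lower recursion has a negative error term, and a separate divergence
lemma is needed to overcome it. The result was extended to surfaces in
\cite{KRZ,LR}. The work closest to the present note is that of Jiang and Ruan
\cite{JR1,JR2}, who treat much more general scaling functions. They estimate,
map by map, the factor by which an oscillation is multiplied
\cite[Lemma 4.2]{JR1}, and combine these estimates through nonnegative matrices
or, in \cite[Section 5]{JR2}, through the sum of the scaling functions. Their
dimension formula \cite[Theorem 2.2]{JR2} requires a separate verification that
the interpolant has infinite variation.

We prove the theorem of \cite{BM} from a single comparison,
\eqref{chain} below, which comes from the fact that the maps preserve the
vertical order. It shows that each oscillation is, up to a small
\emph{nonnegative} error, a signed increment of the interpolant, and these
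increments can be added exactly. Both bounds follow together. No analysis of
trapezoids, map-by-map scaling estimate, matrix, or divergence lemma is needed,
and scaling factors equal to zero require no special treatment.

Several ingredients are borrowed. The passage from boxes to oscillations is
classical \cite[Section 11.1]{F}. Jiang and Ruan \cite{JR1} pointed out that the
essential hypotheses in \cite{BM} are that the scaling functions are nonnegative
and have constant sum. As far as we recall, their tests for infinite variation
also add increments over all the maps before taking absolute values, so we claim
no priority for that device or for the lower estimate it gives. Our contribution
is the order comparison, which turns this one sum into the whole proof.

Section \ref{sec:interp} recalls the standard construction of the interpolant,
and Section \ref{sec:dim} contains the theorem and its proof. No result of the
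papers cited above is assumed.

\section{Bilinear interpolants as fixed points and attractors}\label{sec:interp}

Let $N\geq 2$ be an integer, let $I:=[0,1]$, and let $X_j:=j/N$. Fix data
$Y_j\in\R$ and scaling factors $s_j\in[0,1)$, $j=0,1,\ldots,N$, and put
$s:=\max_j s_j$. For $n=1,\ldots,N$ and $(x,y)\in I\times\R$, define
\begin{gather*}
l_n(x):=\frac{x+n-1}{N},\qquad S_n(x):=(1-x)s_{n-1}+xs_n,\\
b(x):=(1-x)Y_0+xY_N,\\
B_n(x,y):=(1-x)Y_{n-1}+xY_n+S_n(x)\,(y-b(x)).
\end{gather*}

Let $C^*$ be the set of continuous functions $g:I\to\R$ with $g(0)=Y_0$ and
$g(1)=Y_N$. It is complete in the uniform metric. Since $B_n(0,Y_0)=Y_{n-1}$ and
$B_n(1,Y_N)=Y_n$, the formula $(Tg)(l_n(x)):=B_n(x,g(x))$ defines an operator
$T:C^*\to C^*$. Since $0\leq S_n\leq s<1$, this operator is a contraction.

\begin{definition}
The unique fixed point $f$ of $T$ is the \textbf{bilinear fractal interpolant}
with data $Y_j$ and scaling factors $s_j$. Its graph is denoted by $\Gamma(f)$.
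\end{definition}

Thus $f$ is continuous, $f(X_j)=Y_j$ for all $j$, and
\begin{equation}\label{fe}
f(l_n(x))=B_n(x,f(x)),\qquad x\in I,\quad n=1,\ldots,N.
\end{equation}

For an integer $r\geq0$, let $\cP_r$ be the family of intervals
$[(k-1)N^{-r},kN^{-r}]$, $k=1,\ldots,N^r$. Each member of $\cP_{r+1}$ equals
$l_n(J)$ for exactly one pair $(n,J)$ with $J\in\cP_r$. Set
$w_n(x,y):=(l_n(x),B_n(x,y))$ and $\cW(E):=\bigcup_{n=1}^N w_n(E)$. The following
standard fact (cf.\ \cite{B}) serves only to identify $\Gamma(f)$ with the
attractor in the statement of \cite{BM}.

\begin{proposition}
The graph $\Gamma(f)$ is the attractor of the IFS $(I\times\R;w_1,\ldots,w_N)$.
That is, $\cW(\Gamma(f))=\Gamma(f)$, and $\cW^r(E)\to\Gamma(f)$ in the Hausdorff
metric for every nonempty compact $E\subset I\times\R$.
\end{proposition}

\begin{proof}
By \eqref{fe}, $w_n(x,f(x)+z)=(l_n(x),f(l_n(x))+S_n(x)z)$. This gives the
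invariance, and shows that all points of $\cW^r(E)$ lie within vertical distance
$O(s^r)$ of $\Gamma(f)$. As $\cW^r(E)$ has a point over each $J\in\cP_r$, the
convergence follows from the uniform continuity of $f$.
\end{proof}

Subtracting $b(l_n(x))=(1-x)b(X_{n-1})+xb(X_n)$ from \eqref{fe} shows that $f-b$
is the interpolant with data $Y_j-b(X_j)$ and the same scaling factors. The
invertible affine map $(x,y)\mapsto(x,y-b(x))$ preserves box dimension and line
segments. Hence, as in \cite{BM}, we may take $Y_0=Y_N=0$. Then
\begin{equation}\label{Bn}
B_n(x,y)=(1-x)\,\varphi_{n-1}(y)+x\,\varphi_n(y),\qquad
\varphi_j(y):=Y_j+s_jy.
\end{equation}
These are the maps of \cite[Section 7]{BM}, where $Y_j=\underline{Y}_j$ and
$s_j=\overline{Y}_j-\underline{Y}_j$. We do not need the restriction made there
that the $w_n$ map the unit square into itself.

\section{Box dimension of the graph}\label{sec:dim}

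For a nonempty bounded set $M\subset\R^2$, let $\cN_\varepsilon(M)$ be the least
number of closed axis-parallel squares of side $\varepsilon$ that cover $M$. The
\textbf{box dimension} of $M$ is
\[
\dim_B M:=\lim_{\varepsilon\to0+}
\frac{\log\cN_\varepsilon(M)}{\log(1/\varepsilon)},
\]
when this limit exists. Because $\cN_\varepsilon(M)$ is monotone in
$\varepsilon$, it suffices to take the limit along $\varepsilon=N^{-r}$.

For a closed interval $J\subset I$, write $\osc(J):=\max_J f-\min_J f$, and let
\[
V_r:=\sum_{J\in\cP_r}\osc(J).
\]
The arc of $\Gamma(f)$ over $J\in\cP_r$ can be covered by at most
$1+N^r\osc(J)$ squares of side $N^{-r}$. It projects onto a vertical interval of
length $\osc(J)$, so covering it takes at least $\max\{1,N^r\osc(J)\}$ such
squares. A square meets at most three of the strips $J\times\R$. Therefore
\begin{equation}\label{count}
\tfrac16\,N^r(1+V_r)\leq\cN_{N^{-r}}(\Gamma(f))\leq N^r(1+V_r),
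\end{equation}
and so
\begin{equation}\label{dim}
\dim_B\Gamma(f)=1+\lim_{r\to\infty}\frac{\log(1+V_r)}{r\log N}
\end{equation}
whenever the limit on the right exists.

We can now prove \cite[Theorem 6]{BM}. The existence of the box dimension is
part of the assertion.

\begin{theorem}[Barnsley and Massopust]\label{main}
Let $f$ be the bilinear fractal interpolant with knots $X_j=j/N$, data
$Y_j\in\R$, and scaling factors $s_j\in[0,1)$, where $s_0=s_N$. Put
$\gamma:=\sum_{n=1}^N\frac{s_{n-1}+s_n}{2}$. Then
\[
\dim_B\Gamma(f)=
\begin{cases}
1+\dfrac{\log\gamma}{\log N}, &
\text{if $\gamma>1$ and $\Gamma(f)$ is not a line segment},\\[2mm]
1, & \text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Take $Y_0=Y_N=0$, so that $\varphi_0=\varphi_N$. Let $K$ be the maximum of
$|\varphi_n(y)-\varphi_{n-1}(y)|$ over $y\in f(I)$ and $n=1,\ldots,N$. Since
$\gamma=s_1+\cdots+s_N$, we read off from \eqref{Bn} that
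\begin{itemize}
\item[(i)] $B_n(x,y)$ is nondecreasing in $y$;
\item[(ii)] $|B_n(x,y)-B_n(x',y)|\leq K|x-x'|$ for $x,x'\in I$ and $y\in f(I)$;
\item[(iii)] $\sum_{n=1}^N B_n(x,y)=\sum_{n=1}^N\varphi_n(y)=c+\gamma y$, with
$c$ constant.
\end{itemize}

Fix $J\in\cP_r$, and let $f$ attain its maximum on $J$ at $p$ and its minimum on
$J$ at $q$. By \eqref{fe}, (i), and (ii), every $x\in J$ satisfies
\begin{equation}\label{chain}
\begin{aligned}
f(l_n(x))&\leq B_n(x,f(p))\leq f(l_n(p))+KN^{-r},\\
f(l_n(x))&\geq B_n(x,f(q))\geq f(l_n(q))-KN^{-r}.
\end{aligned}
\end{equation}
As $l_n(p)$ and $l_n(q)$ belong to $l_n(J)$, it follows that
\[
0\leq\osc(l_n(J))-\bigl[f(l_n(p))-f(l_n(q))\bigr]\leq 2KN^{-r}.
\]
By \eqref{fe} and (iii), the sum over $n$ of the terms in square brackets is
exactly $\gamma\,(f(p)-f(q))=\gamma\osc(J)$. Adding over the $N^{r+1}$ pairs
$(n,J)$ thus gives
\begin{equation}\label{rec}
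0\leq V_{r+1}-\gamma V_r\leq 2KN,
\end{equation}
and by induction
\[
\gamma^rV_0\leq V_r\leq(V_0+2KNr)\max\{1,\gamma\}^r,\qquad r\geq1.
\]

If $\gamma\leq1$, the limit in \eqref{dim} is therefore $0$. If $\gamma>1$ and
$\Gamma(f)$ is not a line segment, then $V_0=\osc(I)>0$ and the limit is
$\log\gamma/\log N$. In the remaining case $\Gamma(f)$ is a line segment, which
has box dimension $1$.
\end{proof}

\begin{remark}
Suppose that $\gamma>1$ and $V_0>0$, with $Y_0=Y_N=0$. Dividing \eqref{rec} by
$\gamma^{r+1}$ and summing shows that $\gamma^{-r}V_r$ is nondecreasing with a
finite limit $v\geq V_0$, and that
\[
0\leq v\gamma^r-V_r\leq\frac{2KN}{\gamma-1},\qquad r\geq0.
\]
By \eqref{count}, $\cN_{N^{-r}}(\Gamma(f))$ lies between two positive constant
multiples of $(N\gamma)^r$. This recovers the first estimate in
\cite[Remark 1]{BM}.
\end{remark}

\begin{remark}
The proof uses only the continuity of $f$, equation \eqref{fe}, and properties
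{\rm(i)--(iii)}. Unlike the scaling estimates in \cite{BM,JR1,JR2}, it does not
require the individual maps $B_n$ to be affine in $y$. In \eqref{Bn} one may take
any nondecreasing contractions $\varphi_j:\R\to\R$ with $\varphi_0=\varphi_N$,
$\varphi_0(0)=0$, and $\sum_{n=1}^N\varphi_n(y)=c+\gamma y$. With
$Y_j:=\varphi_j(0)$, the operator $T$ is still a contraction of $C^*$, and the
formula of Theorem \ref{main} holds for its fixed point. For instance, $N=2$ and
\[
\varphi_0(y)=\varphi_2(y)=\tfrac34y+\tfrac15\sin y,\qquad
\varphi_1(y)=1+\tfrac34y-\tfrac15\sin y
\]
give $\gamma=3/2$ and a graph of box dimension $\log3/\log2$.
\end{remark}

\end{document}
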